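# Shrinking targets on self-conformal sets: arbitrary gauges and exact overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Bárány determined the Hausdorff $s$-measure of shrinking target sets on self-conformal sets, assuming the open set condition, a fixed centre and a monotone rate. We prove a zero–full law, with a necessary and sufficient criterion, for every gauge function, arbitrary centres and non-monotone rates. For large classes of gauges the criterion is the convergence of the natural series. That series decides for all gauges if and only if the system is homogeneous. We also show that the infinite alternative always holds in Hill and Velani's zero–infinity law for Julia sets. Finally, we extend the Allen–Bárány theorem to the weak separation condition and show that it fails under exponential separation.

## 1. Introduction

Let $\{\varphi_a\}_{a\in\Lambda}$ be a finite $C^{1+\varepsilon}$ conformal iterated function system (IFS) whose attractor $X$ is not a point. For a word $w$, let $\varphi_w$ be the corresponding composition and $X_w=\varphi_w(X)$. For $x\in X$ and $\psi:\mathbb N\to[0,\infty)$ put
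$$W(x,\psi)=\{y\in X:\ |y-\varphi_w(x)|<\operatorname{diam}(X_w)\,\psi(|w|)\text{ for infinitely many }w\}.$$

**Theorem (Allen–Bárány [AB]).** *Assume the open set condition (OSC), and let $\psi$ be non-increasing. For every open ball $B$, the measure $\mathcal H^s(W(x,\psi)\cap B)$ equals $0$ or $\mathcal H^s(X\cap B)$ according as $\sum_w(\operatorname{diam}(X_w)\psi(|w|))^s$ converges or diverges.*

The case $s=\dim_HX$ is due to Baker [Ba1]. To my knowledge, this remains the strongest zero–full law for these sets; see the survey [HHL]. The closest other results are as follows.

- General gauges have been treated when the expansion rate is constant: by Levesley, Salp and Velani [LSV] for missing digit sets, and by He [He2], without monotonicity, for $\beta$-transformations.
- For radii given by Birkhoff sums on Julia sets of expanding rational maps, Hill and Velani found the dimension [HV1]. They showed that the critical measure is $0$ or $\infty$ [HV2], and [HHL] still records only this alternative. He [He3] proved large intersection results for such radii at the level of dimension.
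- For overlapping systems there are Khintchine-type theorems of Baker [Ba2] and Baker–Koivusalo [BK], and dimension formulae of Daviaud [Da].

Theorems 1–3 below settle the problem for all gauges, without monotonicity and with arbitrary centres. Theorems 4 and 5 concern the separation hypothesis.

## 2. Setting and results

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

### Markov spaces

Let $\Sigma$ be the one-sided subshift of finite type given by a primitive matrix on a finite alphabet $\Lambda$ with $\#\Lambda\ge2$. Words are always admissible. We write $\mathcal L_n$ for the set of words of length $n$, $[w]$ for the cylinder of $w$, and $w^-$ for $w$ without its last letter.

Let $\tau:\Sigma\to(0,\infty)$ be Hölder, and put
$$r_w=\sup_{[w]}\exp(-S_{|w|}\tau),$$
where $S_n$ denotes a Birkhoff sum. Then $r_{uv}\asymp r_ur_v$.

Let $\pi:\Sigma\to X$ be a continuous map onto a metric space, and put $X_w=\pi[w]$. We call $X$ a *Markov space* if:

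- **(G1)** $\operatorname{diam}X_w\le C_0r_w$ for all $w$.
- **(G2)** For $0<\rho<1$, a set of diameter at most $\rho$ meets $X_w$ for at most $C_0$ words $w$ with $r_w\le\rho<r_{w^-}$.

A self-conformal set with the OSC is a Markov space, with $r_w\asymp\operatorname{diam}X_w$ (see [AB, §§2, 5]). So is a mixing conformal repeller, such as the Julia set of an expanding rational map, with $\tau$ the logarithm of the derivative in an adapted metric [Pe, §20].

We use the following standard facts [Bo, PP]. The pressure $P(t)$ of $-t\tau$ is real-analytic, convex and strictly decreasing. Its zero $d>0$ is $\dim_HX$. There are ergodic Gibbs measures $\mu_t$ with
$$\mu_t[w]\asymp r_w^te^{-|w|P(t)},$$
exponent $\chi_t=\int\tau\,d\mu_t=-P'(t)$, and entropy $h_t=P(t)+t\chi_t$. Put
$$\mu=\mu_d,\qquad D(t)=h_t/\chi_t,\qquad d_0=D(0).$$
Thus $\mu[w]\asymp r_w^d$, and $d_0$ is the dimension of the measure of maximal entropy.

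Call $X$ *homogeneous* if $\tau$ is cohomologous to a constant. In that case $r_w\asymp e^{-\chi_0|w|}$. Otherwise $P$ is strictly convex, so $t<D(t)<d$ for $0\le t<d$. A self-similar system with ratios $a_1,\dots,a_N$ is homogeneous exactly when the ratios are equal, and it has $d_0=N\log N/\sum_i\log(1/a_i)$.

### Gauges and targets

A *gauge* is a non-decreasing function $f$, positive on $(0,\infty)$, such that $f(0)=f(0+)=0$ and $f(r)/r^d$ is non-increasing. In particular,
$$f(\lambda r)\le\lambda^df(r)\qquad(\lambda\ge1).\tag{1}$$

The condition on $f(r)/r^d$ is a classical normalisation and loses nothing. If it fails, put $\tilde f(r)=\inf_{0<\lambda\le1}\lambda^{-d}f(\lambda r)$. By (G1) and (G2), a subset of $X$ of diameter $r<1$ is covered by $\lesssim\lambda^{-d}$ sets of diameter at most $\lambda r$. Hence $\mathcal H^f\asymp\mathcal H^{\tilde f}$ on $X$, and $\tilde f$ is either a gauge or identically zero.

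Choose **arbitrary** centres $x_w\in X_w$ and radii $\Psi(w)\ge0$. Define
$$W(\Psi)=\limsup_w B(x_w,\Psi(w)),\qquad W^\circ(\Psi)=\limsup_w\big(X_w\cap B(x_w,\Psi(w))\big),$$
where balls are open and taken in $X$. Thus $W^\circ(\Psi)\subset W(\Psi)$. Call $E\subset X$ *$f$-full* if $\mathcal H^f(E\cap B)=\mathcal H^f(B)$ for every open $B\subset X$.

Call $\Psi$ *regular* if $\Psi(w)\lesssim r_w$ and
$$\Psi(aw)\asymp\Psi(wb)\tag{2}$$
whenever $a,b$ are letters, $w$ is non-empty, and $aw$, $wb$ are words. No relation is imposed between words of different lengths. For example, $r_w\psi(|w|)$ is regular for every bounded $\psi$.

The *cost* of a set $T$ of words is $c(T)=\sum_{u\in T}f(r_u)$.

**Definition.** The series $\sum_wf(\Psi(w))$ *quasi-converges* if for every $\varepsilon>0$ there is a set $T$ of words with
$$c(T)<\varepsilon\qquad\text{and}\qquad\sum_{w\text{ has no prefix in }T}f(\Psi(w))<\infty.$$

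This condition does not involve the centres.

### Results

**Theorem 1 (all gauges).** *Let $X$ be a Markov space, $f$ a gauge and $\Psi$ regular.*

*(a) If $\sum_wf(\Psi(w))$ quasi-converges, then $\mathcal H^f(W(\Psi))=0$.*

*(b) Otherwise $W^\circ(\Psi)$ is $f$-full. So is any countable intersection of such sets, each with its own centres and radii.*

**Theorem 2 (the series criterion).** *Let $X$ be a Markov space and let $\psi:\mathbb N\to[0,\infty)$ be arbitrary. Assume (A) or (B).*

*(A) $f(r)=r^s$ with $0<s\le d$; $\Psi(w)\lesssim r_w$; and $\Psi(w)\asymp\psi(|w|)\exp(-S_{|w|}\xi)$ on $[w]$ for some Hölder function $\xi$.*

*(B) $\Psi(w)\asymp r_w\psi(|w|)$, $f$ is a gauge, and at least one of the following holds:*

- *(i) $\limsup_{r\to0}\log f(r)/\log r<d_0$;*
- *(ii) $\lim_{r\to0}\log f(r)/\log r$ exists and is less than $d$;*
- *(iii) $f(rr')\lesssim f(r)f(r')$ for $r,r'\in(0,1]$;*
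- *(iv) $X$ is homogeneous.*

*Then $\mathcal H^f(W(\Psi))=0$ if $\sum_wf(\Psi(w))<\infty$, and $W^\circ(\Psi)$ is $f$-full if $\sum_wf(\Psi(w))=\infty$.*

For $0<s\le d$, the Allen–Bárány theorem is the case $f(r)=r^s$, $x_w=\varphi_w(x)$, with $\psi$ monotone. Case (ii) includes $r^s(\log\frac1r)^\beta$ for $0<s<d$ and all real $\beta$. Case (iii) includes $r^d(\log\frac1r)^\beta$ for $\beta\ge0$.

**Theorem 3 (sharpness).** *Let $X$ be a Markov space that is not homogeneous, and let $d_0<\kappa\le d$. There are a gauge $f$ with $f(r)\ge r^\kappa$ on $(0,1]$ and a positive non-increasing $\psi$ such that $\Psi(w)=r_w\psi(|w|)$ satisfies*
$$\sum_wf(\Psi(w))=\infty,\qquad\text{but}\qquad\mathcal H^f(W(\Psi))=0\ \text{ for every choice of centres}.$$
*For $\kappa=d$ one can also arrange that $\log f(r)/\log r\to d$.*

Thus $d_0$ cannot be increased in (i), and the limit $d$ cannot be allowed in (ii). The natural series decides for all gauges if and only if $X$ is homogeneous.

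**Corollary (Julia sets).** *Let $R$ be an expanding rational map with Julia set $J$, and let $z_0\in J$. Let $\xi\ge\log|R'|$ be Hölder on $J$, and let $s$ be the number for which $-s\xi$ has pressure zero. Let $E$ be the set of points of $J$ that lie in $B(y,e^{-S_n\xi(y)})$ for infinitely many pairs $(y,n)$ with $R^ny=z_0$. Then $\mathcal H^s(E\cap B)=\mathcal H^s(J\cap B)$ for every open $B$. In particular, $\mathcal H^s(E)=\infty$ when $\xi>\log|R'|$, which is the setting of [HV2].*

Now let $\{\varphi_a\}$ be a conformal IFS in the sense of [AKT], possibly with overlaps. It satisfies the *weak separation condition* (WSC) if the number of **distinct maps** $\varphi_w|_X$ with
$$\operatorname{diam}X_w\le\rho<\operatorname{diam}X_{w^-},\qquad X_w\cap B(y,\rho)\ne\emptyset$$
is bounded uniformly in $y\in X$ and $\rho>0$. Let $\mathcal G$ be the set of distinct maps $\varphi_w|_X$. For $g\in\mathcal G$, let $\ell(g)$ be the least length of a word representing $g$.

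**Theorem 4 (exact overlaps).** *Assume the WSC. Let $x\in X$ and $s>0$, and let $\psi$ be non-increasing. For every open ball $B$, the measure $\mathcal H^s(W(x,\psi)\cap B)$ equals $0$ or $\mathcal H^s(X\cap B)$ according as*
$$\sum_{g\in\mathcal G}\big(\operatorname{diam}g(X)\;\psi(\ell(g))\big)^s\tag{3}$$
*converges or diverges.*

Under the OSC, distinct words give distinct maps, so (3) is the series of Allen and Bárány.

**Theorem 5 (exponential separation is not enough).** *There is an exponentially separated IFS of three similarities of $\mathbb R$, with an exponent $0<s<\dim_HX$ and a non-increasing $\psi$, for which (3) diverges but $\mathcal H^s(W(x,\psi))=0$ for every $x\in X$.*

**Method and credit.** The proof of Theorem 1 constructs no mass distribution. It starts from a cover and applies Baire's theorem to what the cover misses. Arguing from covers is in the spirit of Falconer [Fa] and Eriksson-Bique [EB]. The closed sets that arise are tree analogues of Beurling–Carleson sets. The use of Gibbs measures in Theorem 2 follows [HV1, AB], and Theorem 4 uses a content criterion of He [He1].

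## 3. Proof of Theorem 1

### Part (a)

Take $T$ as in the definition of quasi-convergence. For $u\in T$, all balls $B(x_w,\Psi(w))$ with $w$ extending $u$ lie in one set of diameter $\lesssim r_u$. These sets, together with the remaining balls with $|w|\ge N$, cover $W(\Psi)$. Letting $N\to\infty$ shows that the Hausdorff content satisfies $\mathcal H^f_\infty(W(\Psi))\lesssim\varepsilon$. Hence $\mathcal H^f(W(\Psi))=0$.

### Preparation for part (b)

By primitivity, fix $L\ge2$ with the following two properties.

- Any two letters $a,b$ can be joined into a word $azb$ with $|z|=L$.
- Every word has an extension by $L-1$ letters that itself has at least two one-letter extensions.

Put $b(w)=f(\Psi(w))$. Let $w$ be non-empty and $|u|=|z|=|z'|=k$, and suppose that $uw$, $wz$, $wz'$ are words. Slide a window along $uwz$ and along $uwz'$, using (1) and (2). This gives
$$b(uw)\asymp b(wz)\asymp b(wz'),\tag{4}$$
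with constants depending on $k$.

Choose $\omega^w\in[w]$ with $\pi(\omega^w)=x_w$. If $\Psi(w)>0$, let $\hat w$ be the shortest prefix of $\omega^w$ such that $|\hat w|\ge|w|$ and $C_0r_{\hat w}<\Psi(w)$. Then
$$X_{\hat w}\subset X_w\cap B(x_w,\Psi(w)),\qquad b(w)\lesssim f(r_{\hat w}).\tag{5}$$
The inequality follows from minimality if $\hat w\ne w$, and from $\Psi(w)\lesssim r_w$ if $\hat w=w$. The open sets
$$U_N=\bigcup_{|w|\ge N,\ \Psi(w)>0}[\hat w]\qquad(N\ge1)$$
satisfy $\pi(\bigcap_NU_N)\subset W^\circ(\Psi)$.

Let $K\subset\Sigma$ be closed and non-empty. A word $w$ *meets* $K$ if $[w]\cap K\neq\emptyset$. A *gap* of $K$ is a word $g$ such that $g^-$ meets $K$ but $g$ does not. No gap extends another.

Call $K$ a *Carleson set* if its gaps have finite total cost and $\mu(K\cap[w])>0$ for every $w$ meeting $K$. If $K$ is a Carleson set and $v$ meets $K$, then $K\cap[v]$ is also a Carleson set, since it has only finitely many new gaps.

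**Lemma 1.** *If $c(T)<\infty$ and $F=\Sigma\setminus\bigcup_{u\in T}[u]$ has positive $\mu$-measure, then $F$ contains a Carleson set.*

*Proof.* Let $K$ be the support of $\mu|_F$. Then $K\subset F$ and $\mu(F\setminus K)=0$, and every cylinder meeting $K$ meets it in positive measure.

Let $g$ be a gap. No proper prefix of $g$ lies in $T$, and $\mu([g]\cap F)=0$. So the set $T_g$ of words of $T$ having $g$ as a prefix covers almost all of $[g]$. Therefore
$$f(r_g)\lesssim\frac{f(r_g)}{r_g^d}\sum_{u\in T_g}r_u^d\le\sum_{u\in T_g}f(r_u).$$
The sets $T_g$ are disjoint, so the gaps have total cost $\lesssim c(T)$. ∎

The next lemma replaces the usual independence estimates. It is the reason why neither monotonicity nor the position of the centres matters.

**Lemma 2.** *If a Carleson set $K$ is disjoint from some $U_N$, then $\sum_{w\text{ meets }K}b(w)<\infty$.*

*Proof.* By induction on length, call a word $w$ *fresh* if it has no fresh proper prefix $v$ with $\omega^v\in[w]$. Then:

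$(*)$ Every word $g$ has at most one fresh prefix $v$ with $\omega^v\in[g]$.

Indeed, if $v$ and a longer $v'$ were two such prefixes, then $\omega^v\in[g]\subset[v']$, so $v'$ would not be fresh.

If a one-letter extension $wa$ of $w$ is not fresh, then $w$ has a fresh prefix $v$ with $\omega^v\in[wa]$. By $(*)$, $w$ determines $v$, and hence determines $a$. So at most one one-letter extension of $w$ fails to be fresh. By the choice of $L$, every word $v$ therefore has a fresh extension $v^*$ of length $|v|+L$.

Suppose that $v$ meets $K$, $|v|\ge N$ and $\Psi(v^*)>0$. The word $\widehat{v^*}$ does not meet $K$, so one of its prefixes is a gap $g(v)$. This gap properly extends $v$, and (5) gives $b(v^*)\lesssim f(r_{g(v)})$.

The map $v\mapsto g(v)$ is at most $L$-to-one. To see this, fix $g$. It has at most $L-1$ proper prefixes $v$ with $|v|+L>|g|$. If $g(v)=g$ and $|v|+L\le|g|$, then $v^*$ is a fresh prefix of $g$ with $\omega^{v^*}\in[g]$. By $(*)$ this determines $v^*$, and hence $v$.

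It follows that
$$\sum_{v\text{ meets }K,\ |v|\ge N}b(v^*)\lesssim\sum_{g\text{ a gap}}f(r_g)<\infty.$$
Finally, each $w$ meeting $K$ with $|w|\ge N+L$ has the form $vz$, where $|z|=L$ and $v$ meets $K$. By (4), $b(w)\lesssim b(v^*)$. Each $v$ arises from at most $(\#\Lambda)^L$ words $w$. ∎

**Lemma 3.** *If $\sum_{w\text{ meets }K}b(w)<\infty$ for some Carleson set $K$, then $\sum_wb(w)$ quasi-converges.*

*Proof.* Let $m(v)$ be the total cost of the gaps extending $v$. As $n\to\infty$,
$$\sum_{v\in\mathcal L_n\text{ meets }K}m(v)=\sum_{g\text{ a gap},\ |g|>n}f(r_g)\to0,
\qquad\text{while}\qquad
\sum_{v\in\mathcal L_n\text{ meets }K}r_v^d\gtrsim\mu(K)>0.$$
So for any $\varepsilon>0$, some non-empty $v$ meeting $K$ satisfies $m(v)\le\varepsilon r_v^d$.

Fix a letter $a$, and choose $p=vz$ with $|z|=L$ such that $pa$ is a word. If $\varepsilon$ is small, then $p$ meets $K$. Otherwise some gap $g$ between $v$ and $p$ would give $m(v)\ge f(r_g)\ge f(1)r_g^d\gtrsim r_v^d$. Put
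$$T_a=\{u:\ u\text{ begins with }a\text{ and }pu\text{ is a gap}\}.$$
By (1), $f(r_u)\lesssim r_v^{-d}f(r_{pu})$. Hence $c(T_a)\lesssim\varepsilon$, with a constant independent of $v$.

Let $w$ begin with $a$, have no prefix in $T_a$, and satisfy $|w|>|p|$. Write $w=w'z'$ with $|z'|=|p|$. No prefix of $pw'$ is a gap, so $pw'$ meets $K$. By (4), $b(w)\le C(|p|)\,b(pw')$. Each $w'$ arises from at most $(\#\Lambda)^{|p|}$ words $w$. So the sum of $b(w)$ over these $w$ is finite.

Thus $T=\bigcup_aT_a$ has cost $\lesssim\varepsilon$, and the series over words with no prefix in $T$ converges. ∎

### Part (b)

Consider countably many systems of centres and regular radii $\Psi_j$, none of whose series quasi-converges. Let $U_N^j$ be the corresponding open sets, and put $G=\bigcap_{j,N}U_N^j$. It suffices to show that $\pi G$ is $f$-full.

By Lemmas 2 and 3, each $U_N^j$ meets every Carleson set. Applying this to the sets $K\cap[v]$ shows that $U_N^j\cap K$ is dense in every Carleson set $K$. By Baire's theorem, $G$ meets every Carleson set. Lemma 1 now gives:

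$(**)$ If $c(T)<\infty$ and the cylinders of $T$ cover $G\cap[v]$, then they cover $\mu$-almost all of $[v]$.

Here Lemma 1 is applied after adding to $T$ the other words of length $|v|$.

*Case 1: $f(r)/r^d\to\infty$ as $r\to0$.* Cover $\pi G\cap X_v$ by sets $E_i$ with $\operatorname{diam}E_i\le\rho_i$, where $0<\rho_i\le\delta<1$ and $\sum_i f(\rho_i)<\infty$. Let $T$ consist of the words $u$ such that, for some $i$, we have $r_u\le\rho_i<r_{u^-}$ and $X_u\cap E_i\ne\emptyset$. Then $T$ covers $G\cap[v]$, and $c(T)\lesssim\sum_i f(\rho_i)$ by (G2). By $(**)$,
$$r_v^d\lesssim\sum_{u\in T}r_u^d\le\frac{\delta^d}{f(\delta)}\,c(T)\lesssim\frac{\delta^d}{f(\delta)}\sum_if(\rho_i).$$
Letting $\delta\to0$ gives $\mathcal H^f(\pi G\cap X_v)=\infty$. Every non-empty open subset of $X$ contains some $X_v$, so $\pi G$ is $f$-full.

*Case 2: $f(r)\asymp r^d$ on $(0,1]$.* Each $U_N^j$ is a disjoint union of cylinders, and such a family has finite cost. By $(**)$, $\mu(U^j_N)=1$, so $\mu(G)=1$. Since $X\setminus\pi G\subset\pi(\Sigma\setminus G)$, (G1) gives $\mathcal H^f(X\setminus\pi G)=0$. ∎

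## 4. Proof of Theorem 2

The convergence statement is the usual covering argument, so suppose that the series diverges.

In case (B), each level with $\psi(n)\ge1$ contributes $\gtrsim\sum_{w\in\mathcal L_n}r_w^d\asymp1$, even after $\psi(n)$ is replaced by $1$. By shrinking the radii, we may therefore assume that $\Psi(w)=r_w\psi(|w|)$ with $\psi\le1$. In both cases $\Psi$ is now regular.

Put
$$Z_n=\sum_{w\in\mathcal L_n}f(\Psi(w)),\qquad\mathcal N=\{n\ge1:Z_n\ge n^{-2}\}.$$
Then $\sum_{n\in\mathcal N}Z_n=\infty$. For $n\in\mathcal N$, let $\nu_n$ be the probability measure on $\mathcal L_n$ with weights $f(\Psi(w))/Z_n$. Write $\nu_n[u]$ for the probability that $w$ begins with $u$. By Theorem 1, it suffices to show that whenever $c(T)$ is small enough,
$$\nu_n\{w:\ w\text{ has a prefix in }T\}\le\tfrac12\quad\text{for all large }n\in\mathcal N.\tag{6}$$
This certainly holds if $\nu_n[u]\lesssim f(r_u)$ uniformly in $n$ and $u$.

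### Case (A)

Let $\nu$ be the Gibbs measure of $-s\xi$, and let $p$ be its pressure. Then $\nu_n(w)\asymp\nu[w]$. Hence $\nu[w]\lesssim n^2r_w^s$ whenever $|w|=n\in\mathcal N$.

Given a non-empty word $u$, take a periodic point $\omega\in[u]$ of period $q=|u|+L$. Apply the last inequality to the prefixes of $\omega$, take logarithms, divide by $n$, and let $n\to\infty$ in $\mathcal N$. This gives
$$S_q(-s\xi-p)(\omega)\le-sS_q\tau(\omega).$$
Therefore $\nu_n[u]\lesssim\nu[u]\lesssim r_u^s$, which proves (6).

### A formula for case (B)

Fix $n\in\mathcal N$ and $1\le k\le n$, and put
$$F(\rho)=\sum_{z\in\mathcal L_{n-k}}f(\rho\,r_z\psi(n)).$$
Then $F$ is non-decreasing and $F(\rho)/\rho^d$ is non-increasing. For $u\in\mathcal L_k$ and $0\le j\le n-k$ we have, with uniform constants,
$$\nu_n\{w:\ w_{j+1}\cdots w_{j+k}=u\}\asymp\frac{F(r_u)}{\sum_{v\in\mathcal L_k}F(r_v)}.\tag{7}$$

To see this, delete or insert the block $u$, and restore admissibility by changing at most $2L$ adjacent letters outside the block. This gives boundedly-many-to-one maps in both directions between the words $w$ in (7) and the words $z\in\mathcal L_{n-k}$, with $r_w\asymp r_ur_z$. So these words $w$ have total weight $\asymp F(r_u)$. Summing over $u$ gives $Z_n\asymp\sum_vF(r_v)$, and (7) follows.

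### Cases (iii) and (iv)

In case (iii), $F(r_u)\lesssim f(r_u)F(1)$, while $\sum_vF(r_v)\ge F(1)\sum_vr_v^d\gtrsim F(1)$. Hence $\nu_n[u]\lesssim f(r_u)$.

In case (iv), (7) gives $\nu_n[u]\asymp1/\#\mathcal L_k\asymp r_u^d\lesssim f(r_u)$.

### Cases (i) and (ii)

Put $t=0$ in case (i). In case (ii), let $t$ be the limit. We may assume there that $t>0$, since otherwise (i) applies. In both cases $\limsup_{r\to0}\log f(r)/\log r<D(t)$. So we can fix $\eta>0$ such that
$$f(r)\gtrsim r^\kappa\ \text{ on }(0,1],\qquad\text{where }\kappa=\frac{h_t-\eta}{\chi_t+\eta}>0.$$

Call a word $u$ *small* if $r_u<e^{-(\chi_t+\eta)|u|}$. For a sufficiently small $\beta>0$,
$$\sum_{u\in\mathcal L_k\text{ small}}\mu_t[u]\lesssim\exp\big(k[P(t-\beta)-P(t)-\beta(\chi_t+\eta)]\big)=e^{-\gamma k},\tag{8}$$
where $\gamma>0$. By the ergodic theorem and the Gibbs property, there are $\gtrsim e^{(h_t-\eta)j}$ words of length $j$ that are not small.

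**Step 1: $\nu_n[u]\lesssim f(r_u)$ if $u$ is not small.**

Let $k=|u|\le n$ and $j=\lfloor\log(1/r_u)/(\chi_t+\eta)\rfloor$, so that $j\le k$. Every $v'\in\mathcal L_j$ that is not small has $r_{v'}\ge r_u$. Summing over its extensions $v\in\mathcal L_k$ gives
$$\sum_vF(r_v)\ge F(r_{v'})\sum_v(r_v/r_{v'})^d\gtrsim F(r_u).$$
Now sum over $v'$ and use (7). We obtain $\nu_n[u]\lesssim e^{-(h_t-\eta)j}\asymp r_u^\kappa\lesssim f(r_u)$.

**Step 2: there is $k_0$ such that, for all large $n\in\mathcal N$,**
$$\nu_n\{w:\ w\text{ has a small prefix of length at least }k_0\}\le\tfrac14.\tag{9}$$

First suppose $t=0$, so that $\mu_0[v]\asymp1/\#\mathcal L_k$ for $v\in\mathcal L_k$. By (8), for large $k$ at least half of the words $v\in\mathcal L_k$ are not small. Each of these satisfies $F(r_v)\ge F(r_u)$ for every small $u\in\mathcal L_k$. So (7) gives $\nu_n[u]\lesssim\mu_0[u]$ for such $u$. Summing (8) over $k\ge k_0$ proves (9).

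Now suppose $t>0$. For $n\in\mathcal N$ we have $n^{-2}\le Z_n\lesssim(\#\Lambda)^n\psi(n)^{t/2}$, so $\psi(n)\ge e^{-Cn}$. Hence $f(\Psi(w))=\Psi(w)^te^{o(n)}$ uniformly on $\mathcal L_n$, and
$$\nu_n(w)\le e^{o(n)}\mu_t[w].\tag{10}$$

Let $J(w)$ be the number of positions at which a small subword of $w$ of length at least $k_0$ begins. Fix $\delta>0$. If $J(w)\ge\delta n$, a greedy choice from left to right gives disjoint small subwords, each of length at least $k_0$, with total length at least $\delta n$. There are at most $n/k_0$ of them.

For prescribed positions and lengths of these subwords, (8) and the inequality $\mu_t[uv]\lesssim\mu_t[u]\mu_t[v]$ bound the $\mu_t$-probability by $C^{1+n/k_0}e^{-\gamma\delta n}$. The number of possible prescriptions is at most $\big(\sum_{m\le n/k_0}\binom nm\big)^2$. So if $k_0$ is large in terms of $\delta$, then
$$\mu_t\{J\ge\delta n\}\lesssim e^{-\gamma\delta n/2}.$$
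By (10), it follows that $\int J\,d\nu_n\le(\delta+o(1))n$.

Let $p_n$ be the $\nu_n$-probability of having a small prefix with length in $[k_0,n/2]$. The right side of (7) does not depend on $j$. Taking $k=\lfloor n/2\rfloor$ in (7) therefore gives $np_n\lesssim\int J\,d\nu_n$. Thus $p_n\lesssim\delta+o(1)$, with a constant independent of $\delta$ and $k_0$.

Small prefixes longer than $n/2$ have total probability $o(1)$, by (8) and (10). Choosing $\delta$ small proves (9).

**Conclusion.** If $c(T)$ is small enough, then $T$ contains no word shorter than $k_0$. Steps 1 and 2 then bound the left side of (6) by $\frac14+Cc(T)\le\frac12$. ∎

### Applications

*Proof of the Corollary.* Code $J$ by a Markov partition, and fix $\zeta\in\Sigma$ with $\pi\zeta=z_0$. For each word $w$, choose $z$ of length $L$ with $wz\zeta\in\Sigma$. Put
$$x_w=\pi(wz\zeta),\qquad\Psi(w)=\exp(-S_{|w|+L}\xi(x_w)).$$
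Then $R^{|w|+L}x_w=z_0$, so $W(\Psi)\subset E$. Since $\xi\ge\log|R'|$, we have $\Psi(w)\lesssim r_w$ and $0<s\le d$. Since $-s\xi$ has pressure zero, $\sum_{w\in\mathcal L_n}\Psi(w)^s\asymp1$ for every $n$. Theorem 2(A) now applies. If $\xi>\log|R'|$, then $s<d$, so $\mathcal H^s(J)=\infty$. ∎

*Moving targets and recurrence.* For a conformal IFS with the OSC, moving targets $z_n\in X$ correspond to the centres $x_w=\varphi_w(z_{|w|})$.

For recurrence, let $x_w$ be the fixed point of $\varphi_w$. For $y\in X_w$ we have $|\varphi_w^{-1}(y)-y|\asymp|y-x_w|/r_w$. So the set
$$\{y:\ y\in X_w\text{ and }|\varphi_w^{-1}(y)-y|<\psi(|w|)\text{ for infinitely many }w\}$$
lies between $W^\circ(C^{-1}\Psi)$ and $W(C\Psi)$, where $\Psi(w)=r_w\psi(|w|)$. Constant factors in the radii do not affect either criterion. Hence Theorem 1 (for bounded $\psi$) and Theorem 2(B) hold for this set too.

## 5. Proof of Theorem 3

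Choose $t_j\in(0,d)$ with $D(t_j)<\kappa$; in particular $t_j<\kappa$. A small constant value of $t_j$ works, by continuity of $D$. For the last assertion of the theorem, take $\kappa=d$ and $t_j\uparrow d$.

We construct a continuous $f$ which, on successive intervals approaching $0$, is alternately a multiple of $r^\kappa$ and a multiple of $r^{t_j}$. Such an $f$ is a gauge, and $f(r)/r^\kappa$ is non-increasing. If $t_j\to d=\kappa$, then $\log f(r)/\log r\to d$.

Start with $f(r)=r^\kappa$ for $r\ge a_0=1$, and with $n_0=0$, $\psi(0)=1$. Suppose that $f$ is defined on $[a_{j-1},\infty)$ and $\psi$ is defined up to $n_{j-1}$. Write $t=t_j$. Let $\varepsilon>0$ be small in terms of $j$ and $t$.

**A cheap set of words.** Continue $f$ below $a_{j-1}$ as $Ar^\kappa$. Since $D(t)<\kappa$, the ergodic theorem gives $r_{\omega|k}^\kappa/\mu_t[\omega|k]\to0$ for $\mu_t$-almost every $\omega$. Choose $k$ so large that $r_u<a_{j-1}$ for all $u\in\mathcal L_k$, and that
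$$T_j=\{u\in\mathcal L_k:\ Ar_u^\kappa\le2^{-j}\mu_t[u]\}$$
has $\mu_t$-mass at least $1-\varepsilon$. Use the formula $Ar^\kappa$ down to $a'=\min_{u\in\mathcal L_k}r_u$. Then $c(T_j)\le2^{-j}$.

**Radii whose series concentrates on that set.** Continue $f$ below $a'$ as $A'r^t$. Since $P(t)>0$, we can choose $n_j>\max(k,n_{j-1})$ so large that $e^{-(n_j-k)P(t)}\le\varepsilon$, and that the solution $y$ of $A'y^te^{n_jP(t)}=1$ satisfies $y<\min(a',\psi(n_{j-1}))$.

Put $\psi(n)=y$ for $n_{j-1}<n\le n_j$. Use the formula $A'r^t$ down to $a_j=y\min_{w\in\mathcal L_{n_j}}r_w$.

For $n_{j-1}<|w|\le n_j$ we now have
$$f(\Psi(w))=r_w^te^{-n_jP(t)}\le C_t\,e^{-(n_j-|w|)P(t)}\mu_t[w].\tag{11}$$
The sums $\sum_{w\in\mathcal L_n}r_w^t$ are submultiplicative in $n$, so they are at least $e^{nP(t)}$. Thus level $n_j$ contributes at least $1$, and the full series diverges.

Next sum (11) over the words in this range that have no prefix in $T_j$. The levels below $k$ contribute $O_t(\varepsilon)$, by the choice of $n_j$. The other levels contribute $O_t(\varepsilon)$, by the choice of $T_j$. Choose $\varepsilon$ so that the total is at most $2^{-j}$.

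The sets $\bigcup_{j\ge j_0}T_j$ have cost at most $2^{1-j_0}$, and they show that the series quasi-converges. Theorem 1(a) gives $\mathcal H^f(W(\Psi))=0$. ∎

## 6. Proof of Theorem 4

Normalise $\operatorname{diam}X=1$. In this section put
$$d=\dim_HX,\qquad\mu=\mathcal H^d|_X,\qquad r_g=\operatorname{diam}g(X),\qquad\Phi_n=\{\varphi_w|_X:|w|=n\}.$$
Bounded distortion gives $|g(y)-g(z)|\asymp r_g|y-z|$ on $X$. It also shows that every ball of radius $\rho\le1$ centred in $X$ contains some $g(X)$ with $r_g\asymp\rho$.

Under the WSC, $\mu(B(y,\rho))\asymp\rho^d$ for $y\in X$ and $\rho\le1$ [AKT, Theorem 3.1 and Proposition 3.3]. Since extending a word by boundedly many letters gives boundedly many maps, the WSC also implies:

**(W)** For each $A\ge1$, a ball of radius $A\rho$ meets $g(X)$ for at most $C(A)$ maps $g\in\mathcal G$ with $\rho/A\le r_g\le A\rho$.

Each map is represented by finitely many words, and $\psi$ is non-increasing. Hence
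$$W(x,\psi)=\limsup_{g\in\mathcal G}B\big(g(x),r_g\psi(\ell(g))\big).$$
This proves the convergence part. The case $s>d$ is trivial. So suppose that (3) diverges and $0<s\le d$. After multiplying $\psi$ by a constant, we may assume $0<\psi\le1$.

### Reduction to a content estimate

We use the following special case of [He1, Theorem 2.4 and Corollary 2.6].

> Let $X$ be compact and Ahlfors $d$-regular, and let $0<s\le d$. Let $V_N$ be decreasing open sets with $\mathcal H^s_\infty(V_N\cap B)\gtrsim\mathcal H^d(B)$, uniformly over $N$ and balls $B$ of $X$. Then $V=\bigcap_N V_N$ satisfies $\mathcal H^s(V)=\mathcal H^s(X)$, and $\mathcal H^s_\infty(V\cap B)\gtrsim\mathcal H^s_\infty(B)$ for all balls $B$.

Such a set $V$ has full $\mathcal H^s$-measure in every ball. For $s=d$, this follows from $\mathcal H^d(X)<\infty$. For $s<d$, a fixed ball contains $\gtrsim\delta^{-d}$ disjoint balls of radius $\delta$. Each contributes $\gtrsim\delta^s$, and we let $\delta\to0$.

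Put $Z_n=\sum_{g\in\Phi_n}r_g^s$ if $s<d$, and $Z_n=1$ if $s=d$. Then $Z_{n+1}\asymp Z_n$, and
$$\sum_n\psi(n)^sZ_n=\infty.\tag{12}$$
For $s<d$ this is immediate. For $s=d$, (W) shows that $\lesssim2^{jd}$ maps have $2^{-j-1}<r_g\le2^{-j}$. These maps have $\ell(g)\gtrsim j$, so (12) follows from the monotonicity of $\psi$.

Define
$$V_N(\psi)=X\cap\bigcup_{n\ge N}\bigcup_{g\in\Phi_n}B(g(x),r_g\psi(n)).$$

**Claim.** *For every non-increasing $\psi$ with values in $(0,1]$ that satisfies (12), and every $N$, we have $\mathcal H^s_\infty(V_N(\psi))\ge c_0$. The constant $c_0>0$ depends only on the IFS and on $s$.*

The Claim implies the theorem. Given a ball $B$ of radius $\rho\le1$ centred in $X$, choose $k$ and $g\in\Phi_k$ with $g(X)\subset B$ and $r_g\asymp\rho$. For a small constant $c$, the function $\psi'(n)=c\psi(n+k)$ satisfies (12), and $g(V_N(\psi'))\subset V_N(\psi)\cap B$. Hence $\mathcal H^s_\infty(V_N(\psi)\cap B)\gtrsim\rho^s\ge\rho^d$. He's theorem now applies to $W(x,\psi)=\bigcap_NV_N(\psi)$.

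### Proof of the Claim for $s<d$

**Growth of $Z_n$.** For small $\delta$, there are $\gtrsim\delta^{-d}$ disjoint sets $X_v$ of diameter $\asymp\delta$. Their words have length $\lesssim\log(1/\delta)$. So $\gtrsim\delta^{-d}/\log(1/\delta)$ of these words share one length $q$. For these $v$ and for $g\in\Phi_n$, the maps $\varphi_v\circ g$ are all distinct. Since $s<d$, a small fixed $\delta$ gives $Z_{n+q}\ge2Z_n$ for all $n$. So there is $\theta<1$ with
$$Z_m\lesssim\theta^{n-m}Z_n\qquad(m\le n).\tag{13}$$

**Distribution.** For $y\in X$ and $0<\rho<1$,
$$\sum\big\{r_g^s:\ g\in\Phi_n,\ r_g\le\rho,\ g(X)\cap B(y,2\rho)\ne\emptyset\big\}\lesssim\rho^sZ_n.\tag{14}$$
Indeed, cutting a word for $g$ gives $g=g_1\circ g_2$ with $r_{g_1}\asymp\rho$ and $g_2\in\Phi_m$ for some $m\le n$. By (W) there are boundedly many possible $g_1$. So the sum is $\lesssim\rho^s\sum_{m\le n}Z_m$, and (13) gives (14).

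**Good pairs.** Let $M$ be a large integer. Call a pair $(g,n)$ with $g\in\Phi_n$ *bad* if there are $m\le n-M$ and $g'\in\Phi_m$ with
$$r_{g'}\le r_g,\qquad\operatorname{dist}(g(X),g'(X))\le4r_g.$$
Otherwise call the pair *good*.

Passing to a prefix of a word for $g'$, we may assume that $r_{g'}\asymp r_g$. By (W), each $g'$ then accounts for boundedly many $g$. So for fixed $n$,
$$\sum_{(g,n)\text{ bad}}r_g^s\lesssim\sum_{m\le n-M}Z_m\lesssim\theta^MZ_n.$$
Fix $M$ so that the left side is at most $Z_n/2$ for all $n$.

**A measure.** By (12), there is a finite set $I\subset[N,\infty)$ of integers, all congruent modulo $M$, with
$$A:=\sum_{n\in I}\psi(n)^sZ_n\ge1.$$
For each good pair $(g,n)$ with $n\in I$, put $R=r_g\psi(n)$ and $\Delta=X\cap B(g(x),R)$. Summing over these pairs, define
$$\lambda=\sum R^s\,\frac{\mu|_\Delta}{\mu(\Delta)}.$$
This measure is carried by $V_N(\psi)$, and its mass lies in $[A/2,A]$. By the mass distribution principle, it suffices to prove that $\lambda(B(y,\rho))\lesssim A\rho^s$ for $y\in X$ and $\rho<1$.

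By (14), the pairs with $r_g\le\rho$ contribute $\lesssim A\rho^s$.

Consider the pairs with $r_g>\rho$ for which $\Delta$ meets $B(y,\rho)$. Each satisfies $|g(x)-y|<2r_g$. Let $(g,n)$ and $(g',n')$ be two such pairs, with $r_{g'}\le r_g$ and with radii $R$ and $R'$. Since $(g,n)$ is good, $n'>n-M$. Since $n'\equiv n\pmod M$, it follows that $n'\ge n$. Therefore
$$R'/R\le r_{g'}/r_g\le1,$$
and $g=g'$ forces $n=n'$.

So the pairs whose $R$ lies in a given interval $(2^{-i-1},2^{-i}]$ have distinct maps $g$, and their values $r_g$ agree up to a factor of $2$. By (W), there are boundedly many such pairs. Each contributes $\lesssim\min(R^s,\rho^dR^{s-d})$. Since $0<s<d$, the sum over $i$ is $\lesssim\rho^s\le A\rho^s$, as required.

### Proof of the Claim for $s=d$

For each $j\ge1$, choose $\asymp2^{jd}$ words $v$ with $\operatorname{diam}X_v\asymp2^{-j}$ such that the points $\varphi_v(x)$ are $2^{-j}$-separated. Their lengths are at most $Kj$ for a fixed integer $K$, and are at least $N$ when $j$ is large.

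Let $E_j$ be the union of the balls in $X$ with these centres and with radius $R_j=c2^{-j}\psi(Kj)$, where $c$ is a small constant. Then $E_j\subset V_N(\psi)$ for large $j$. Also $\mu(E_j)\asymp p_j:=\psi(Kj)^d$, and $\sum_j p_j=\infty$ by (12) and monotonicity.

For $i<j$, each ball of $E_i$ meets $\lesssim1+(2^jR_i)^d$ balls of $E_j$. Hence
$$\mu(E_i\cap E_j)\lesssim2^{id}\big(1+(2^jR_i)^d\big)R_j^d\lesssim2^{-(j-i)d}p_j+p_ip_j.$$
Take a finite block of large indices with $A=\sum p_j\ge1$. The Cauchy–Schwarz inequality gives
$$\mu\Big(\bigcup E_j\Big)\gtrsim\frac{A^2}{A+A^2}\gtrsim1.$$
Since $\mathcal H^d_\infty\gtrsim\mu$, the Claim follows. ∎

## 7. Proof of Theorem 5

Put $m_k=100^k$, $\beta=\sum_{k\ge1}4^{-m_k}$ and $\beta_k=\sum_{j\le k}4^{-m_j}$. Consider the IFS
$$\varphi_a(y)=(y+a)/4,\qquad a\in\{0,1,\beta\}.$$

**Separation.** For distinct words $w,w'$ of length $n$,
$$\varphi_w(0)-\varphi_{w'}(0)=4^{-n}(p+q\beta),$$
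where $p,q$ are integers, not both zero, and $|q|<4^n$. If $q=0$, then $|p+q\beta|\ge1$.

Otherwise take the least $k\ge1$ with $m_k\ge n$, so that $m_k\le100n$. The reduced denominator of $\beta_k$ is $4^{m_k}>|q|$, so $|p+q\beta_k|\ge4^{-m_k}$. Also $|q|(\beta-\beta_k)\le\frac12\,4^{-m_k}$.

In both cases $|\varphi_w(0)-\varphi_{w'}(0)|\ge\frac12\,4^{-101n}$. This is exponential separation. In particular, there are no exact overlaps.

**Divergence.** Let $s=\log3/\log16$. The digits $0$ and $1$ alone show that $\dim_HX\ge1/2>s$. Put $n_0=0$ and $n_k=2m_k$, and let $\psi(n)=4^{-n_k}$ for $n_{k-1}<n\le n_k$. Level $n_k$ contributes $(\operatorname{diam}X)^s$ to (3), so the series diverges.

**An efficient cover.** Say that a word $w$ of length $n_k$ has a *pattern* at $i\le m_k$ if
$$w_i=\beta,\qquad w_{i+m_1}=\dots=w_{i+m_k}=0.$$
Replace these letters by $0,1,\dots,1$ respectively. This moves $\varphi_w(0)$ by at most $4^{-m_{k+1}}$ and lowers the number of letters $\beta$. After at most $n_k$ such steps we reach a word with no pattern. The total displacement is at most $n_k4^{-m_{k+1}}\le4^{-2n_k}$.

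A greedy choice gives at least $m_k/(k+1)^2$ pairwise disjoint sets of the form $i+\{0,m_1,\dots,m_k\}$ with $1\le i\le m_k$. So at most $\delta_k3^{n_k}$ words of length $n_k$ have no pattern, where
$$\delta_k=\exp\big(-3^{-k-1}m_k/(k+1)^2\big).$$
Hence $\{\varphi_w(0):|w|=n_k\}$ is covered by at most $\delta_k3^{n_k}$ closed intervals of radius $4^{-2n_k}$.

For $n_{k-1}<n\le n_k$, padding words with zeros shows that $\{\varphi_w(x):|w|=n\}$ is a translate of a subset of that set. So the targets of level $n$ are covered by at most
$$\min(3^n,\delta_k3^{n_k})\le\delta_k^{1/2}\,3^{(n+n_k)/2}$$
intervals of length $\lesssim4^{-n-n_k}$. Since $4^s=3^{1/2}$, the $s$-th powers of these lengths sum to $\lesssim\delta_k^{1/2}$. Finally, $\sum_kn_k\delta_k^{1/2}<\infty$, so $\mathcal H^s(W(x,\psi))=0$. ∎
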